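\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\jacobi}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\vol}{vol}

\title[Subconvexity and weight 1/2 Eisenstein series]{A short proof that subconvexity implies quantum unique ergodicity of weight 1/2 Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petridis, Raulf and Risager showed that subconvex bounds for a family of double Dirichlet series imply quantum unique ergodicity (QUE) of the weight $1/2$ Eisenstein series for $\Gamma_0(4)$. We give a short proof of their theorem and of the underlying asymptotic formula. It rests on Parseval's formula for a truncated mass density, and needs no contour shifts, hypergeometric functions or explicit formulae at the prime $2$.
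\end{abstract}
\maketitle

\section{Introduction}

On a hyperbolic surface with cusps, the question of how eigenfunctions of large eigenvalue distribute their mass can also be asked for the continuous spectrum. Luo and Sarnak \cite{LS} answered it for the modular surface, using subconvex bounds for $L$-functions of degree one and two. Petridis, Raulf and Risager \cite{PRR} considered the Eisenstein series $E(z,w,1/2)$ of weight $1/2$ at the cusp $\infty$ of $\Gamma=\Gamma_0(4)$. They found that the role of the $L$-functions is then played by the following double Dirichlet series.

Throughout, $\chi,\chi'$ are characters mod $8$, $\chi_n=\jacobi{n}{\cdot}$ is the Jacobi symbol, and a subscript $2$ on $L$ or $\zeta$ deletes the Euler factor at $2$. For a non-zero integer $n=n_0n_1^2$, with $n_0$ squarefree, put
\begin{equation}\label{Lstar}
L^*(u,n,\chi)=L_2(u,\chi_{n_0}\chi)\prod_{2\ne p\mid n_1}\ \sum_{\beta=0}^{v_p(n_1)}
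\frac{1-\delta_{\beta<v_p(n_1)}\,\chi_{n_0}(p)\chi(p)p^{-u}}{p^{\beta(2u-1)}}.
\end{equation}
We omit $\chi$ when it is trivial. Let $t_m$ be the normalized Hecke eigenvalues of a weight $0$ Maa{\ss} cusp form for $\Gamma$, or the divisor function $\tau(m)$. For $\Re(s)$ large in terms of $w$ set
\begin{equation}\label{Z}
Z(s,w,\chi,\chi')=\zeta_2(4s-1)\sum_{m\geq1\text{ odd}}\frac{\chi(m)t_m\,L^*(2w-1/2,m,\chi')}{m^{s-w+1/2}}.
\end{equation}
We write $Z_\tau$ when $t_m=\tau(m)$. As in \cite{PRR}, the series is said to \emph{admit a subconvex bound} if its meromorphic continuation to $\mathbb C^2$ is regular for $\Re(s)=\Re(w)=1/2$ and satisfies
\begin{equation}\label{subconvex}
Z(\tfrac12+it,\tfrac12+it',\chi,\chi')\ll\big((1+\abs t)(1+\abs{t+t'})^2(1+\abs{t'})\big)^{1/4-\delta}
\end{equation}
for some $0<\delta<1/4$. Both $\delta$ and the implied constant may depend on $\{t_m\}$. Let $X=\Gamma\backslash\mathbb H$ and $d\mu=y^{-2}dx\,dy$.

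\begin{theorem}[{\cite[Theorem 1.6 and Remark 1.7]{PRR}}]\label{QUE}
Suppose that each of the series \eqref{Z} admits a subconvex bound. Then every compact Jordan measurable set $A\subset X$ satisfies
\begin{equation}\label{asymptotic}
\int_A\abs{E(z,\tfrac12+it,\tfrac12)}^2d\mu(z)=\Big(\frac{4\vol(A)}{\vol(X)}+o(1)\Big)\log\abs t,\qquad \abs t\to\infty.
\end{equation}
In particular, if $B$ is another such set and $\vol(B)>0$, then
\[
\frac{\int_A\abs{E(z,\frac12+it,\frac12)}^2d\mu(z)}{\int_B\abs{E(z,\frac12+it,\frac12)}^2d\mu(z)}\to\frac{\vol(A)}{\vol(B)}.
\]
\end{theorem}

Our aim is a simpler proof of this theorem. The only earlier proof we know of is the one in \cite{PRR}, and to our knowledge \eqref{subconvex} is still open. For cusp forms of half-integral weight, Lester and Radziwi{\l}{\l} \cite{LR} have proved QUE under the generalized Riemann hypothesis.

\begin{remark}
The continuation of $Z$, which is established in \cite{PRR}, is needed to state \eqref{subconvex}, and we use it only as part of that hypothesis. We need neither the functional equations of $Z$, nor its polar lines, nor any other estimate for it. No lemma of \cite{PRR} is assumed.
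\end{remark}

\begin{remark}
From \cite{LS,PRR} we keep the spectral decomposition and the unfolding, and from \cite{PRR} the use of the Maa{\ss}--Selberg relation. The proof becomes shorter in four places.

(a) In \cite{PRR} the main term is the residue at a double pole of a regularized Rankin--Selberg transform. Reaching it takes Laurent expansions, two further residues and a Phragm\'en--Lindel\"of argument. We instead subtract from $\abs{E}^2$ the squared constant terms above height $1$ and apply Parseval's formula. The main term is then just the mean value. The one identity we need, \eqref{zagier}, is due to Zagier \cite{Z81} and is proved below in a few lines. Michel and Venkatesh \cite{MV} and Pan and Young \cite{PY} use a related regularization, in which complete Eisenstein series are subtracted.

(b) The Fourier coefficients of $E$ go back to Shimura \cite{Sh}. We obtain them at all three cusps at once by counting square roots, in the manner of Zagier \cite{Z77} and Bruinier and Kuss \cite{BK}. Their $2$-factors, and those of the scattering matrix, are never evaluated.

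(c) Lemma \ref{square} is an identity of \cite[\S2.6]{PRR}; see also the discussion of the series of type $A_3$ in \cite{CG}. We deduce it directly from a first order recursion. This removes the second series representation of $Z$ and its $\mathrm{GL}_2$ correction polynomials.

(d) One application of van der Corput's lemma replaces the analysis of products of Whittaker functions through ${}_3F_2$ series.
\end{remark}

\begin{remark}
Section \ref{sec:series} contains three identities for $L^*$. Section \ref{sec:eisenstein} treats the Fourier expansion and the truncated norm of $E$. Theorem \ref{QUE} is proved in Section \ref{sec:limits}, and the archimedean integrals are estimated in the appendix.
\end{remark}

\section{Some Dirichlet series}\label{sec:series}

Write a non-zero integer as $n=\pm2^lm$ with $m$ odd and positive. The \emph{type} of $n$ consists of the sign, the exponent $l$ and the class of $m$ mod $8$. The symbol $\chi_{\pm2^l}$ is a character mod $8$, and \eqref{Lstar} gives
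\begin{equation}\label{twist}
L^*(u,\pm2^lm)=L^*(u,m,\chi_{\pm2^l}).
\end{equation}
Like the Dirichlet $L$-function in it, $L^*(u,n,\chi)$ grows at most polynomially in $n$, locally uniformly in $u\ne1$.

Fix $n_0$, $\chi$ and an odd prime $p$, and put
\[
\epsilon=\chi_{n_0}(p)\chi(p),\qquad x=p^{-u},\qquad \rho=p^{1-2u}.
\]
If $v_p(n_1)=k$, the Euler factor of \eqref{Lstar} at $p$ is $\ell_k=\sum_{\beta<k}\rho^\beta+\rho^k(1-\epsilon x)^{-1}$. Equivalently,
\begin{equation}\label{recursion}
\ell_0=(1-\epsilon x)^{-1},\qquad \ell_{k+1}=1+\rho\ell_k.
\end{equation}
We also set $L^*(u,0)=\zeta_2(2u-1)$, whose Euler factor is the fixed point of this recursion.

\begin{lemma}\label{roots}
Let $N_n(c)$ be the number of solutions of $a^2\equiv n\pmod c$. For $n\in\mathbb Z$ and $\Re(u)>1$,
\[
\frac1{\zeta_2(u)}\sum_{c\geq1\text{ odd}}\frac{N_n(c)}{c^u}=\frac{L^*(u,n)}{\zeta_2(2u)}.
\]
\end{lemma}

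\begin{proof}
Since $N_n$ is multiplicative, we must show that $F_n=(1+x)^{-1}\sum_jN_n(p^j)x^j$ is the Euler factor of $L^*(u,n)$. If $p\nmid n$, then $N_n(p^j)=1+\epsilon$ for $j\geq1$. If $p\,\|\,n$, the sum over $j$ is $1+x$. In both cases $F_n=\ell_0$. For every $n$ we have $N_{p^2n}(p)=1$ and $N_{p^2n}(p^{j+2})=pN_n(p^j)$. Hence $F_{p^2n}=1+\rho F_n$, which is \eqref{recursion}.
\end{proof}

\begin{lemma}\label{phase}
For $\Re(u)=1/2$ and $n=\pm2^lm$,
\[
\abs{L^*(u,n)}^2=\vartheta(n)\,m^{u-1/2}L^*(u,n)^2,
\]
where $\abs{\vartheta(n)}=1$ and $\vartheta(n)$ depends only on $u$ and the type of $n$.
\end{lemma}

\begin{proof}
The number $\rho^{1/2}=p^{1/2-u}$ has modulus $1$. Therefore
\[
\ell_k/\ell_0=\sum_{\beta\le k}\rho^\beta-\epsilon p^{-1/2}\sum_{\beta<k}\rho^{\beta+1/2}
\]
becomes real on multiplication by $\rho^{-k/2}=(p^{2k})^{(u-1/2)/2}$. Let $D$ be the discriminant of $\mathbb Q(\sqrt n)$, and let $a=0$ if $n>0$ and $a=1$ if $n<0$. By the functional equation, $(\abs D/\pi)^{u/2}\Gamma(\frac{u+a}2)L(u,\jacobi D\cdot)$ is real. The type of $n$ determines $a$, $v_2(D)$ and $\jacobi D2$, and the odd part of $\abs D$ is the squarefree part of $m$. So $m^{(u-1/2)/2}L^*(u,n)$ is real up to a factor of modulus $1$ depending only on $u$ and the type. Squaring gives the claim.
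\end{proof}

\begin{lemma}\label{square}
Let $u=s-w+1/2$, $v=2w-1/2$ and $\chi_4=\jacobi{-1}{\cdot}$. If $\Re(u)>0$, $u\neq1$ and $\Re(v)$ is large, then
\[
\sum_{m\geq1\text{ odd}}\frac{\chi'(m)L^*(u,m,\chi)^2}{m^v}
=\sum_{a,b\in\{0,1\}}\frac{(-1)^{ab}Z_\tau(s,w,\chi\chi_4^a,\chi'\chi_4^b)}{2\zeta_2(2s+2w-1)}.
\]
\end{lemma}

\begin{proof}
By analytic continuation we may take $\Re(u)$ large too. The variables $c,d,h,j,m$ below are odd and positive. Comparing Euler factors, we see that
\[
L^*(v,n,\chi')=\sum_{h^2\mid n}h^{1-2v}\sum_c\jacobi{n/h^2}{c}\frac{\chi'(c)}{c^v}.
\]
Consequently $Z_\tau(s,w,\chi,\chi')/\zeta_2(4s-1)$ is obtained from
\[
T=\sum_{h,m,c}\frac{\chi(m)\chi'(c)\tau(h^2m)}{h^{2u+2v-1}m^uc^v}\jacobi cm
\]
on replacing $\jacobi cm$ by $\jacobi mc$. Quadratic reciprocity reads
\[
\jacobi cm=\frac12\sum_{a,b\in\{0,1\}}(-1)^{ab}\chi_4^a(m)\chi_4^b(c)\jacobi mc,
\]
so the right-hand side of the lemma is $\zeta_2(4s-1)T/\zeta_2(2s+2w-1)$.

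Write $m=dj^2$ on the left-hand side of the lemma and $c=dj^2$ in $T$, with $d$ squarefree. The two series become $\sum_d\chi'(d)d^{-v}\prod_pA_p$ and $\sum_d\chi'(d)d^{-v}\prod_pB_p$. With $n_0=d$, $Y=p^{-2v}$ and $H=Y/(1-Y)$, we have $A_p=\sum_k\ell_k^2Y^k$ and
\begin{align*}
B_p&=\sum_{k\ge0}(\rho Y)^k\Big(\sum_{i\geq0}(2k+i+1)(\epsilon x)^i+(2k+1)H\Big)\\
&=\frac{\ell_0^2+H}{1-\rho Y}+\frac{2\rho Y(\ell_0+H)}{(1-\rho Y)^2}.
\end{align*}
Here $k=v_p(h)$ and $i=v_p(m)$, and the term with $H$ comes from $p\mid j$, which forces $i=0$. By \eqref{recursion}, $(1-\rho Y)\sum_k\ell_kY^k=\ell_0+H$ and $\ell_{k+1}^2-\rho^2\ell_k^2=1+2\rho\ell_k$. Thus
\[
(1-\rho^2Y)A_p=\ell_0^2+H+\frac{2\rho Y(\ell_0+H)}{1-\rho Y}=(1-\rho Y)B_p.
\]
This proves the lemma, because $\rho^2Y=p^{1-4s}$ and $\rho Y=p^{1-2s-2w}$.
\end{proof}

\section{Eisenstein series}\label{sec:eisenstein}

For $g\in\mathrm{SL}_2(\mathbb R)$ with bottom row $(c,d)$ put $(f|g)(z)=e^{-\frac i2\arg(cz+d)}f(gz)$, using the principal argument. Then $(f|g)|g'=\pm f|gg'$, with a sign independent of $f$. Let $e(z)=e^{2\pi iz}$ and $\theta(z)=y^{1/4}\sum_{a\in\mathbb Z}e(a^2z)$. The theta multiplier is defined by $\theta|\gamma=\nu(\gamma)\theta$ for $\gamma\in\Gamma$, and
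\[
E(z,w)=E(z,w,1/2)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\nu(\gamma)}\;y^w|\gamma,\qquad \Re(w)>1.
\]
For the cusps $\fa=\infty,0,1/2$ we use the scaling matrices
\[
\sigma_\infty=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad
\sigma_0=\begin{pmatrix}0&-1/2\\2&0\end{pmatrix},\qquad
\sigma_{1/2}=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
The zones $X_\fa=\sigma_\fa\{0\le x<1,\ y>1\}$ embed disjointly in $X$. On $X_\fa$ we use these coordinates $x,y$.

We need the following general facts \cite[\S\S10--11]{Ro}. The series $E(z,w)$ continues meromorphically in $w$ and is regular on $\Re(w)=1/2$. Locally uniformly in $w$, the function $E|\sigma_\fa$ differs from its constant term
\[
e_\fa(y)=\delta_{\fa\infty}y^w+\phi_\fa(w)y^{1-w}
\]
by a function decaying exponentially as $y\to\infty$. Here $\phi_{1/2}=0$. Let $E^\sharp$ be obtained from $E$ by removing the constant term on each $X_\fa$. For $w=1/2+it$, $t\neq0$, unitarity of the scattering matrix and the Maa{\ss}--Selberg relation state that
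\begin{equation}\label{MS}
\sum_\fa\abs{\phi_\fa(w)}^2=1,\qquad
\|E^\sharp\|_2^2=-\sum_\fa\phi_\fa'(w)\overline{\phi_\fa(w)}-\frac{\Im\phi_\infty(w)}{t}.
\end{equation}
The weight $0$ series $E_\fa(z,s,0)$ have the same properties of continuation, regularity and decay. Their constant terms are $\delta_{\fa\fb}y^s+\phi_{\fa\fb}(s)y^{1-s}$, and $\abs{\phi_{\fa\fb}(s)}\le1$ on $\Re(s)=1/2$ \cite[Ch.~6]{Iw}. We also use the bounds \cite[(3.11.8), Theorem 5.17]{Ti}
\begin{equation}\label{zeta}
\frac1{\zeta(1+it)}\ll\log(2+\abs t),\qquad \frac{\zeta'}{\zeta}(1+it)=o(\log\abs t)\quad\text{as }\abs t\to\infty.
\end{equation}

\subsection{The Fourier expansion}
Put $\varphi_w(z)=e^{-\frac i2\arg z}\abs z^{-2w}$ and
\begin{equation}\label{J}
J_w(y)=\int_{-\infty}^\infty\varphi_w(x+i)e(-xy)\,dx.
\end{equation}
For real $y\ne0$, integration by parts shows that this improper integral is holomorphic in $\Re(w)>0$ and decays rapidly as $\abs y\to\infty$.

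\begin{proposition}\label{fourier}
For $\Re(w)>1$ and each cusp $\fa$,
\[
E|\sigma_\fa=\delta_{\fa\infty}y^w+y^{1-w}\sum_{n\in\mathbb Z}\kappa_\fa(w,n)\frac{L^*(2w-1/2,n)}{\zeta_2(4w-1)}J_w\Big(\frac{ny}4\Big)e\Big(\frac{nx}4\Big),
\]
where $\kappa_\fa(w,n)$ is a power series in $2^{-2w}$. For $n=\pm2^lm$ this power series is a polynomial, depends only on $\fa$ and the type of $n$, and is $O(l+1)$ for $\Re(w)\ge1/2$. In particular the formula for the coefficients with $n\neq0$ remains valid on $\Re(w)=1/2$.
\end{proposition}

\begin{proof}
Let $\iota=1$ if $\fa=1/2$ and $\iota=0$ otherwise. By Jacobi's inversion formula, $\theta|\sigma_\fa$ is a constant multiple of $y^{1/4}\sum_{a\equiv\iota\,(2)}e(a^2z/4)$. From the definition of $\nu$,
\[
E|\sigma_\fa=\sum_{g\in\Gamma_\infty\backslash\Gamma\sigma_\fa}\omega_g\;y^w|g,\qquad\text{where}\quad\theta|\sigma_\fa=\omega_g\,\theta|g,\quad\abs{\omega_g}=1.
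\]
The cosets correspond bijectively to the points $g^{-1}\infty$ of $\sigma_\fa^{-1}\Gamma\infty$. The point $\infty$ contributes $\delta_{\fa\infty}y^w$. The other points are the reduced fractions $-d/c$, $c>0$, with $v_2(c)\in K_\fa$, where
\[
K_\infty=\{2,3,\dots\},\qquad K_0=\{0\},\qquad K_{1/2}=\{1\}.
\]
We may take the bottom row of $g$ to be $(\lambda c,\lambda d)$, with $\lambda=2$ if $\fa=0$ and $\lambda=1$ otherwise. Then $y^w|g=(\lambda c)^{-2w}y^w\varphi_w(z+d/c)$.

To find $\omega_g$, let $z=-d/c+iy$ and $y\to0$. Then $\theta|g\sim e^{-i\pi/4}(\lambda^2c^2y)^{-1/4}$. Splitting the series for $\theta|\sigma_\fa$ into classes mod $4c$, on each of which $\sum e^{-\pi a^2y/2}\sim\sqrt{2/y}/(4c)$, we get
\begin{equation}\label{omega}
\omega_g=\frac{C_\fa}{\sqrt c}\sum_{\substack{a\bmod 4c\\ a\equiv\iota\,(2)}}e\Big(\frac{-da^2}{4c}\Big)
\end{equation}
with a constant $C_\fa\neq0$. Poisson summation over $d$ in classes mod $4c$ now shows that the coefficient of $y^{1-w}J_w(ny/4)e(nx/4)$ is
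\[
\frac{C_\fa}{4\lambda^{2w}}\sum_{v_2(c)\in K_\fa}\frac1{c^{2w+1/2}}
\sum_{\substack{d\bmod 4c\\(d,c)=1}}\ \sum_{\substack{a\bmod 4c\\ a\equiv\iota\,(2)}}e\Big(\frac{d(n-a^2)}{4c}\Big).
\]
Let $S_k(n)$ be the inner double sum for $c=2^k$. For $c=2^kc'$ with $c'$ odd, the Chinese remainder theorem and the formula for Ramanujan sums evaluate the double sum as
\[
S_k(n)\sum_{\substack{a,d\bmod c'\\(d,c')=1}}e\Big(\frac{d(n-a^2)}{c'}\Big)=S_k(n)\,c'\sum_{b\mid c'}\mu(c'/b)N_n(b),
\]
where $\mu$ is the M\"obius function. Lemma \ref{roots} gives the expansion, with
\[
\kappa_\fa(w,n)=\frac{C_\fa}{4\lambda^{2w}}\sum_{k\in K_\fa}\frac{S_k(n)}{2^{k(2w+1/2)}}.
\]

Since $\abs{\omega_g}=1$, \eqref{omega} implies $S_k(n)\ll2^{3k/2}$. So each term is $O(1)$ for $\Re(w)\geq1/2$. For $k\geq1$ the sum over $a$ in $S_k(n)$ depends only on $d$ mod $8$, because integers $\equiv1\pmod 8$ are squares mod $2^{k+2}$. Summing over $d$ in a class mod $8$, we find $S_k(n)=0$ unless $2^{k+2}\mid8n$, that is, unless $k\le l+1$. For such $k$ the type of $n$ determines $n$ mod $2^{k+2}$, and hence $S_k(n)$.
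\end{proof}

\subsection{The truncated norm}

\begin{lemma}\label{norm}
For $w=1/2+it$ and $\abs t\to\infty$ we have $\|E^\sharp\|_2^2=(4+o(1))\log\abs t$.
\end{lemma}

\begin{proof}
Cauchy's beta integral and the duplication formula give
\[
J_w(0)=\frac{e^{-i\pi/4}\pi4^{1-w}\Gamma(2w-1)}{\Gamma(w+1/4)\Gamma(w-1/4)}=e^{-i\pi/4}\sqrt{2\pi}\,\frac{\Gamma(2w-1)}{\Gamma(2w-1/2)}.
\]
Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)=\xi(1-s)$. The term $n=0$ of Proposition \ref{fourier} shows that
\[
\phi_\fa(w)=h_\fa(w)\frac{\xi(3-4w)}{\xi(4w-1)},
\]
where the meromorphic function $h_\fa$ has period $\pi i/\log2$. On $\Re(w)=1/2$ the quotient has modulus $1$, so $\abs{h_\fa}\le1$ by \eqref{MS}. Thus $h_\fa$ has no pole on this line, and $h_\fa'$ is bounded there by periodicity. Now \eqref{MS} yields
\[
\|E^\sharp\|_2^2=8\,\Re\frac{\xi'}{\xi}(1+4it)+O(1),
\]
and we conclude by Stirling's formula and \eqref{zeta}.
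\end{proof}

\section{The limit of the mass}\label{sec:limits}

From now on $w=1/2+it$ with $\abs t\geq10$, $u=2w-1/2=1/2+2it$, and $E_t=E(\cdot,w)$. Define a function on $X$ by
\[
G_t=\begin{cases}\abs{E_t}^2-\abs{e_\fa(y)}^2&\text{on }X_\fa,\\ \abs{E_t}^2&\text{outside the three zones.}\end{cases}
\]
It is bounded and decays exponentially in the cusps. We have $\abs{e_\fa(y)}^2\le4y$ by \eqref{MS}. Orthogonality in $x$ and Lemma \ref{norm} give
\begin{equation}\label{mean}
\int_XG_t\,d\mu=\|E^\sharp\|_2^2=(4+o(1))\log\abs t.
\end{equation}
We now bound the other spectral coefficients of $G_t$, under the hypothesis of Theorem \ref{QUE}. In doing so we restrict $Z$ to complex lines through points where it is regular. Such restrictions are meromorphic functions of one variable.

\subsection{The cuspidal contribution}
Let $\{\psi_j\}$ be a real orthonormal basis of the cuspidal space, consisting of Maa{\ss} forms which are eigenfunctions of the Hecke operators of odd index. Let $\lambda_j>0$ be their Laplace eigenvalues. We use the standard crude bounds $\|\psi_j\|_\infty\ll\lambda_j$ and $\#\{j:\lambda_j\le T\}\ll T$. Each $\psi=\psi_j$ has an expansion
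\[
\psi(z)=\sum_{n\ne0}b_nW(\abs ny)e(nx),\qquad b_{\pm2^lm}=b_{\pm2^l}\frac{t_m}{\sqrt m}\quad(m\text{ odd}),
\]
where $W(y)=\sqrt yK_{s_0-1/2}(2\pi y)$ and $\lambda_j=s_0(1-s_0)$. For some $\eta>0$ we have $W(y)\ll_\psi y^\eta e^{-y}$ and, by any non-trivial bound towards the Ramanujan conjecture, $b_n\ll_\psi\abs n^{-\eta}$. These facts hold for oldforms as well as newforms; see \cite[Chs.~7, 8, 13]{Iw}.

\begin{proposition}\label{cusp}
For fixed $j$ we have $\int_XG_t\psi_j\,d\mu\to0$ as $\abs t\to\infty$. Uniformly in $j$, this integral is $O(\lambda_j\log\abs t)$.
\end{proposition}

\begin{proof}
Since $\psi=\psi_j$ has no constant terms, the integral equals $\int_X\psi\abs{E_t}^2d\mu$. This is the value at $s=\bar w$ of the meromorphic function
\[
I(s)=\int_X\psi(z)E_t(z)\overline{E(z,\bar s)}\,d\mu(z),
\]
an integral of the kind studied by Friedberg and Hoffstein \cite{FH}. For large $\Re(s)$ we unfold the last factor. Proposition \ref{fourier} and \eqref{twist} give
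\[
I(s)=\sum_\pm\frac{V_\pm(s-w)}{\zeta_2(4w-1)}\sum_{l\ge0}\frac{b_{\mp2^l}}{2^{l(s-w)}}
\sum_{m\text{ odd}}\kappa_\infty(w,\pm2^{l+2}m)\frac{t_mL^*(u,m,\chi_{\pm2^l})}{m^{s-w+1/2}},
\]
where $V_\pm(s)=\int_0^\infty W(y)J_w(\pm y)y^{s-1}dy$. As a function of $m$, the factor $\kappa_\infty$ is a linear combination of characters mod $8$, with coefficients $O(l+1)$. Since $b_{\mp2^l}\ll2^{-l\eta}$, summing over $l$ yields
\[
I(s)=\sum_{\pm,\chi,\chi'}\frac{V_\pm(s-w)\,c_{\pm,\chi,\chi'}(s)}{\zeta_2(4w-1)\zeta_2(4s-1)}\,Z(s,w,\chi,\chi'),
\]
where the $c_{\pm,\chi,\chi'}$ are holomorphic in $\Re(s)>1/2-\eta$, and bounded on $\Re(s)=1/2$ uniformly in $t$. By Lemma \ref{mellin} the identity continues to this half-plane. At $s=\bar w$, Lemma \ref{mellin}, \eqref{zeta} and \eqref{subconvex} give
\[
I(\bar w)\ll_\psi\abs t^{-1/2}(\log\abs t)^3\,\abs t^{1/2-2\delta}\to0.
\]

For the uniform bound, note that $\abs{E_t}^2\le2\abs{E^\sharp}^2+8y$ on each $X_\fa$. Hence
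\[
\abs{I(\bar w)}\le2\|\psi\|_\infty\|E^\sharp\|_2^2+8\sum_\fa\int_{X_\fa}y\abs\psi\,d\mu.
\]
The first term is $O(\lambda_j\log\abs t)$ by Lemma \ref{norm}. As $\vol(X_\fa)=1$, Cauchy--Schwarz and Wirtinger's inequality in $x$ bound the square of each remaining integral by $\int_{X_\fa}\abs\psi^2dx\,dy\le\int_{X_\fa}\abs{\partial_x\psi}^2dx\,dy\le\lambda_j$.
\end{proof}

\subsection{The Eisenstein contribution}

\begin{proposition}\label{continuous}
For each cusp $\fa$, uniformly in $t$ and $r\in\mathbb R$,
\[
\int_XG_t(z)E_\fa(z,\tfrac12+ir,0)\,d\mu(z)\ll1+r^2.
\]
\end{proposition}

\begin{proof}
For large $\Re(s)$ put
\[
P(y)=\int_0^1\abs{E_t(\sigma_\fa z)}^2dx-\abs{e_\fa(y)}^2,\qquad R(s)=\int_0^\infty P(y)y^{s-2}dy.
\]
Split $E_\fa(z,s,0)=\sum_{\Gamma_\fa\backslash\Gamma}\Im(\sigma_\fa^{-1}\gamma z)^s$ as $E^{>}+E^{\le}$, according to whether $\Im(\sigma_\fa^{-1}\gamma z)>1$ or not. Then $E^>$ is $y^s$ on $X_\fa$ and $0$ elsewhere, so $E^\le$ has constant term $\phi_{\fa\fb}(s)y^{1-s}$ on $X_\fb$. Therefore
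\begin{align*}
\int_XG_tE^>d\mu&=\int_1^\infty P(y)y^{s-2}dy,\\
\int_X\abs{E_t}^2E^\le d\mu&=\int_0^1\big(P(y)+\abs{e_\fa(y)}^2\big)y^{s-2}dy,\\
\int_X(G_t-\abs{E_t}^2)E^\le d\mu&=-\sum_\fb\phi_{\fa\fb}(s)\int_1^\infty\abs{e_\fb(y)}^2y^{-s-1}dy.
\end{align*}
The second line is an unfolding, justified by positivity and convergence for real $s$. By \eqref{MS} we can write $\abs{e_\fb(y)}^2=\sum_\alpha c_{\fb\alpha}y^{1+\alpha}$, with $\alpha\in\{0,\pm2it\}$ and $\abs{c_{\fb\alpha}}\le2$. Adding the three lines gives
\begin{equation}\label{zagier}
\int_XG_t(z)E_\fa(z,s,0)\,d\mu(z)=R(s)+\sum_\alpha\frac{c_{\fa\alpha}}{s+\alpha}-\sum_{\fb,\alpha}\frac{\phi_{\fa\fb}(s)c_{\fb\alpha}}{s-1-\alpha}.
\end{equation}
The left-hand side is meromorphic in $\mathbb C$, since $G_t$ decays exponentially. So $R$ continues meromorphically and \eqref{zagier} persists. On $\Re(s)=1/2$ all denominators have modulus at least $1/2$, and the two sums are $O(1)$.

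It remains to bound $R$. For large $\Re(s)$, Proposition \ref{fourier} gives
\[
R(s)=\sum_\pm\frac{4^sM_\pm(s)}{\abs{\zeta_2(1+4it)}^2}\sum_{\pm n>0}\frac{\abs{\kappa_\fa(w,n)L^*(u,n)}^2}{\abs n^s},
\]
where $M_\pm(s)=\int_0^\infty\abs{J_w(\pm y)}^2y^{s-1}dy$. By Lemma \ref{phase} and \eqref{twist}, the inner sum is
\[
\sum_{l\geq0}2^{-ls}\sum_{m\text{ odd}}\vartheta(\pm2^lm)\abs{\kappa_\fa(w,\pm2^lm)}^2\,\frac{L^*(u,m,\chi_{\pm2^l})^2}{m^{s-2it}}.
\]
Expand $\vartheta\abs{\kappa_\fa}^2$ in characters of $m$ mod $8$; the coefficients are $O((l+1)^2)$. Lemma \ref{square} with $v=s-2it$ then yields
\[
R(s)=\sum_{\pm,\chi,\chi'}\frac{M_\pm(s)\,\tilde c_{\pm,\chi,\chi'}(s)}{\abs{\zeta_2(1+4it)}^2\zeta_2(2s)}\,
Z_\tau\Big(\frac s2+\frac14+it,\frac s2+\frac14-it,\chi,\chi'\Big),
\]
where the $\tilde c_{\pm,\chi,\chi'}$ are holomorphic in $\Re(s)>0$, and bounded on $\Re(s)=1/2$ uniformly in $t$. By Lemma \ref{mellin} this identity continues to $\Re(s)>0$. At $s=1/2+ir$, \eqref{subconvex} bounds $Z_\tau$ by $O((t^2(1+\abs r)^4)^{1/4-\delta})$. With Lemma \ref{mellin} and \eqref{zeta} we obtain
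\[
R(\tfrac12+ir)\ll\abs t^{-2\delta}(\log\abs t)^2(1+\abs r)\log(2+\abs r)\ll1+r^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{QUE}}
Let $f\in C_c^\infty(X)$ be real. On the support of $f$, the difference $\abs{E_t}^2-G_t$ is bounded uniformly in $t$. Hence $\int_Xf\abs{E_t}^2d\mu=\langle G_t,f\rangle+O_f(1)$. Write $E_{\fa,r}=E_\fa(\cdot,\frac12+ir,0)$. The only residual eigenfunctions on $X$ are the constants, so Parseval's formula \cite[Chs.~7, 11]{Iw} reads
\begin{multline*}
\langle G_t,f\rangle=\frac{\langle G_t,1\rangle\langle1,f\rangle}{\vol(X)}+\sum_j\langle G_t,\psi_j\rangle\langle\psi_j,f\rangle\\
+\frac1{4\pi}\sum_\fa\int_{\mathbb R}\langle G_t,E_{\fa,r}\rangle\langle E_{\fa,r},f\rangle\,dr.
\end{multline*}
Cauchy--Schwarz and Bessel's inequality for $\Delta^2f$ show that
\[
\sum_j\lambda_j\abs{\langle\psi_j,f\rangle}<\infty,\qquad\int_{\mathbb R}(1+r^2)\abs{\langle E_{\fa,r},f\rangle}\,dr<\infty.
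\]
By Proposition \ref{cusp} and dominated convergence, the sum over $j$ is $o(\log\abs t)$. By Proposition \ref{continuous}, the integrals over $r$ are $O_f(1)$. Now \eqref{mean} gives
\[
\frac1{\log\abs t}\int_Xf\abs{E_t}^2d\mu\to\frac4{\vol(X)}\int_Xf\,d\mu.
\]
The indicator function of a compact Jordan measurable set lies between two such functions $f$ whose integrals are arbitrarily close. This proves \eqref{asymptotic}. \qed

\section{Appendix: An oscillatory integral}

Let $w=1/2+it$ with $\abs t\geq10$, and let $J_w$ be as in \eqref{J}.

\begin{lemma}\label{vdc}
We have $\int_{\mathbb R}\abs{J_w(y)}^2dy=\pi$, and
\[
J_w(y)\ll\abs t^{-1/2}\log\abs{t/y}\qquad\text{for }0<\abs y\le\abs t/10.
\]
\end{lemma}

\begin{proof}
The first claim is Plancherel's theorem, as $\abs{\varphi_w(x+i)}^2=(1+x^2)^{-1}$. For the second, write $J_w(y)=\int a(x)e^{i\Phi(x)}dx$, where
\[
a(x)=\varphi_{1/2}(x+i),\qquad\Phi(x)=-t\log(1+x^2)-2\pi xy.
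\]
Then $a(x)\ll(1+\abs x)^{-1}$, $a'(x)\ll(1+\abs x)^{-2}$, and
\[
\Phi'(x)=-\frac{2tx}{1+x^2}-2\pi y,\qquad\Phi''(x)=\frac{2t(x^2-1)}{(1+x^2)^2}.
\]
Van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} bounds the integral over an interval by $O(\Lambda^{-1}(\sup\abs a+\int\abs{a'}))$, provided that on this interval either $\abs{\Phi''}\geq\Lambda^2$, or $\Phi'$ is monotone and $\abs{\Phi'}\geq\Lambda$. Note that $\Phi''$ changes sign only at $\pm1$. Put $T=\abs{t/y}\geq10$ and consider four ranges.
\begin{itemize}
\item For $\abs x\le1/2$ we have $\abs{\Phi''}\gg\abs t$, which gives $O(\abs t^{-1/2})$.
\item For $1/2\le\abs x\le2$ we have $\abs{\Phi'}\geq(4-\pi)\abs t/5$, which gives $O(\abs t^{-1})$.
\item For $2\le\abs x\le T$ we have $\abs{\Phi''}\gg\abs t/x^2$. Each of the $O(\log T)$ dyadic intervals gives $O(\abs t^{-1/2})$.
\item For $\abs x\geq T$ we have $\abs{\Phi'}\geq4\abs y$, which gives $O(\abs{yT}^{-1})=O(\abs t^{-1})$.\qedhere
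\end{itemize}
\end{proof}

\begin{lemma}\label{mellin}
Let $W(y)\ll y^\eta e^{-y}$ with $\eta>0$. The integrals
\[
M_\pm(s)=\int_0^\infty\abs{J_w(\pm y)}^2y^{s-1}dy,\qquad V_\pm(s)=\int_0^\infty W(y)J_w(\pm y)y^{s-1}dy
\]
are holomorphic in $\Re(s)>0$ and $\Re(s)>-\eta$ respectively. Uniformly in $r\in\mathbb R$,
\[
M_\pm(\tfrac12+ir)\ll\abs t^{-1/2},\qquad V_\pm(ir)\ll_W\abs t^{-1/2}\log\abs t.
\]
\end{lemma}

\begin{proof}
Both integrals converge absolutely in the stated half-planes, by Lemma \ref{vdc} and the rapid decay of $J_w$. To estimate them, take absolute values and split at $y=\abs t/10$. Below this point the pointwise bound of Lemma \ref{vdc} gives the stated estimates. Above it, the $L^2$ identity gives $O(\abs t^{-1/2})$ for $M_\pm$ and, by Cauchy--Schwarz, an exponentially small contribution to $V_\pm$.
\end{proof}

\end{document}
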